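\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of Painlev\'e asymptotics for defocusing NLS]
{The defocusing Schr\"odinger equation with a nonzero background: a short proof of the Painlev\'e asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Fan on the Painlev\'e~II asymptotics of the defocusing nonlinear Schr\"odinger (NLS) equation near the lines $x=\pm2t$, for initial data in $\tanh x+H^{4,4}(\R)$. The scattering relation is written as one scalar equation in $L^2(\R)$, and one estimate for linear oscillatory integrals compares it with the Airy integral equation. No Riemann--Hilbert problem, parametrix or $\bar\partial$-problem is needed. Under the same hypothesis the error improves from $\OO(t^{-1/2})$ to $\OO(t^{-2/3})$. Two signs in the original statement are corrected.
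\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the solution of the Cauchy problem
\begin{align}
&iq_t+q_{xx}-2(|q|^2-1)q=0,\label{nls}\\
&q(x,0)=q_0(x)\to\pm1,\qquad x\to\pm\infty,\label{data}
\end{align}
when $t$ is large and $\xi:=x/(2t)$ is close to $-1$ or $1$.

Zakharov and Shabat \cite{ZS} showed that this problem is integrable. Its long-time behavior away from $|\xi|=1$ was computed by Vartanian \cite{Va} with the nonlinear steepest descent method of Deift and Zhou \cite{DZ}. Cuccagna and Jenkins \cite{CJ} treated the region $|\xi|<1$ for data in $\tanh x+H^{4,4}(\R)$, using the $\bar\partial$-version of that method \cite{MM,DM}. Wang and Fan \cite{WF1} treated the region $|\xi|>1$.

Painlev\'e transcendents have been known to describe transition regions since the work of Segur and Ablowitz \cite{SA}; see \cite{DZ,CL} for rigorous results on the mKdV equation. For \eqref{nls}--\eqref{data}, Wang and Fan \cite{WF} found Painlev\'e~II asymptotics, with error $\OO(t^{-1/2})$, in the regions
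\[
\mathcal P_{\pm1}:=\{(x,t)\in\R\times\R^+:\ |\xi\mp1|\,t^{2/3}\le C\}.
\]
Their proof starts from a matrix Riemann--Hilbert (RH) problem. It removes the poles and the singularity at the origin, opens lenses, builds a local parametrix, and solves a small norm RH problem and a $\bar\partial$-problem. The later results of this type that we know, such as those for the Manakov system \cite{ZGLL} and the Hirota equation \cite{LF}, also rest on steepest descent for RH problems. The authors of \cite{ZGLL} expect the error in \cite{WF} to improve to $\OO(t^{-2/3})$ for sufficiently smooth data that approach the background sufficiently fast.

Our purpose is to prove the theorem of \cite{WF} without these constructions. The argument also gives the error $\OO(t^{-2/3})$, with no additional assumption.

\subsection{Main results}

Let $H^{4,4}(\R)$ be the space of $f\in H^4(\R)$ with $x^4f\in L^2(\R)$. The initial datum determines scattering coefficients $s_{11},s_{21}$ and a discrete spectrum $\{z_j\}_{j=0}^{N-1}$, recalled in Section~\ref{sec2}. We write
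\[
r=\frac{s_{21}}{s_{11}},\qquad \ell=-\frac{\overline{s_{21}}}{s_{11}},\qquad
\nu=-\frac1{2\pi}\log(1-|r|^2).
\]
The reflection coefficients $r$ and $\ell$ take values in $[-1,1]$ at $z=\pm1$. For $\gamma\in[-1,1]$ let $u_\gamma$ be the solution of the Painlev\'e~II equation
\begin{equation}\label{PII}
u''=2u^3+su,\qquad u(s)\sim\gamma\Ai(s),\quad s\to+\infty,
\end{equation}
with $u_0=0$ (see \cite{AS,HM} and Appendix~\ref{app}), and put
\[
\beta(s;\gamma)=\frac i2\Big(u_\gamma(s)+\int_s^\infty u_\gamma^2(\zeta)\dd\zeta\Big).
\]

\begin{theorem}\label{main}
Let $q$ solve \eqref{nls}--\eqref{data} with $q_0\in\tanh x+H^{4,4}(\R)$. Fix $C>0$ and let $\tau=\frac34t$. The following formulas hold uniformly as $t\to+\infty$.

\smallskip\noindent{\rm Case I.} For $(x,t)\in\mathcal P_{-1}$,
\begin{equation}\label{q1}
q(x,t)=e^{-i\alpha_-}\big(1+\tau^{-1/3}\beta(s;r(-1))\big)+\OO(t^{-2/3}),
\end{equation}
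where
\[
\alpha_-=-2\sum_{j=0}^{N-1}\arg z_j+\int_0^\infty\frac{\nu(\zeta)}{\zeta}\dd\zeta,
\qquad s=\frac83(\xi+1)\tau^{2/3}.
\]

\noindent{\rm Case II.} For $(x,t)\in\mathcal P_{+1}$,
\begin{equation}\label{q2}
q(x,t)=e^{-i\alpha_+}\big(1+\tau^{-1/3}\beta(s;\ell(1))\big)+\OO(t^{-2/3}),
\end{equation}
where
\[
\alpha_+=\int_0^\infty\frac{\nu(\zeta)}{\zeta}\dd\zeta,
\qquad s=-\frac83(\xi-1)\tau^{2/3}.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{WF} with a smaller error and two signs corrected; we refer to the arXiv text. There $\alpha_\mp$ is called $\alpha(\infty)$ and $\ell(1)$ is called $R(1)$ (see Remark~\ref{R1}). The product $u(s)e^{i\varphi_0}$ of \cite{WF} is our $-u_{r(-1)}$ in Case~I and our $u_{\ell(1)}$ in Case~II. The corrections are as follows.
\begin{itemize}
\item In both cases the prefactor is $e^{-i\alpha(\infty)}$, not $e^{i\alpha(\infty)}$.
\item In Case~I the coefficient of $\int_s^\infty u^2$ is $i/2$, not $-i/2$.
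\end{itemize}
By Theorem~\ref{main}, the formulas as printed fail if $e^{2i\alpha(\infty)}\ne1$, and in Case~I also if $r(-1)\neq0$. Our prefactor agrees with the phase in \cite[Theorem 1.1]{CJ}, and both signs agree with the analogous formula for the Manakov system \cite[Theorem 1.1]{ZGLL}.
\end{remark}

\begin{remark}
Generically $|r(\pm1)|=1$ \cite{CJ}, and then the Hastings--McLeod solution appears. The asymptotic analysis below does not distinguish this case from $|r(\pm1)|<1$. Nor does it distinguish the two sides of the lines $\xi=\pm1$.
\end{remark}

\subsection{Plan of the proof}

Section~\ref{sec2} states the facts from direct scattering theory that we take from \cite{CJ}. We use no result on long-time behavior and no lemma of \cite{WF}.

Section~\ref{sec3} proves Case~I. In Subsection~\ref{sec31} the symmetry $z\mapsto1/z$ turns the scattering relation into a scalar equation. In Subsection~\ref{sec32} we evaluate its two oscillatory coefficients against functions in the Hardy space, by shifting a line of integration a distance $\tau^{-1/3}$. In Subsection~\ref{sec33} we pair the scalar equation with a test function and obtain the Airy integral equation up to a small error. Section~\ref{sec4} deduces Case~II by reflection. Appendix~\ref{app} recalls, with a proof, the solution of the Airy integral equation.

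Several ingredients are borrowed. The partial transmission coefficient $T$ comes from \cite{DZ,CJ}, and its use to cancel the singularity at $z=1$ is from \cite{CJ}. For the Marchenko equation as an equation for a Hankel operator on the Hardy space, see Grudsky and Rybkin \cite{GR}. Hardy space estimates were applied to oscillatory RH problems by Varzugin \cite{Vz} and Do \cite{Do}. Shifting the contour while freezing the amplitude is a linear form of the $\bar\partial$-extensions of \cite{MM,DM}. The link between the Airy integral equation and Painlev\'e~II is due to Ablowitz and Segur \cite{AS}, and the form we use is in Tracy and Widom \cite{TW}. What we add is the reduction to \eqref{scalar} and the observation that Lemma~\ref{osc} suffices to solve it.

\section{Inverse scattering transform}\label{sec2}

For $q_0\in\tanh x+H^{4,4}(\R)$ the problem \eqref{nls}--\eqref{data} has a global solution in the same class \cite{CJ}. Lemmas~\ref{jost} and~\ref{scat} collect standard facts about its scattering theory; see \cite[Sections 3--5]{CJ}.

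\subsection{Jost functions}

Let $\sigma_1,\sigma_3$ be the Pauli matrices and
\[
\theta(z)=\xi(z-z^{-1})-\tfrac12(z^2-z^{-2}).
\]
The Jost solutions $\psi^\pm(z;x,t)$ are defined by
\begin{gather*}
\psi_x=i\sigma_3\Big(Q-\frac{z+z^{-1}}2\Big)\psi,\qquad
Q=\begin{pmatrix}0&\bar q\\ q&0\end{pmatrix},\\
m^\pm:=\psi^\pm e^{it\theta\sigma_3}\to I\pm z^{-1}\sigma_1,\qquad x\to\pm\infty.
\end{gather*}
One subscript denotes a column and two subscripts denote an entry.

\begin{lemma}[\cite{CJ}]\label{jost}
Fix $(x,t)$. The columns $m_1^-,m_2^+$ are analytic in $\CC^+$, and $m_1^+,m_2^-$ are analytic in $\CC^-$. They are continuous up to $\R\setminus\{0\}$, and
\begin{equation}\label{msym}
m_2^\pm(z)=\pm z^{-1}m_1^\pm(z^{-1}).
\end{equation}
As $z\to\infty$ in the respective closed half-planes,
\begin{equation}\label{minf}
m_{22}^\pm(z)=1+\OO(z^{-1}),\qquad z\,m_{21}^\pm(z)\to q(x,t).
\end{equation}
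\end{lemma}

\subsection{Scattering data}

For $z\in\R\setminus\{0,\pm1\}$ one has
\begin{equation}\label{S}
\psi^-=\psi^+S,\qquad
S=\begin{pmatrix}s_{11}&\overline{s_{21}}\\ s_{21}&\overline{s_{11}}\end{pmatrix},
\qquad |s_{11}|^2-|s_{21}|^2=1,
\end{equation}
where $S$ does not depend on $(x,t)$. The identities $\psi^-=\psi^+S$ and $\psi^+=\psi^-S^{-1}$ give
\begin{equation}\label{rel}
\frac{m_{21}^-}{s_{11}}=m_{21}^++re^{2it\theta}m_{22}^+,\qquad
\frac{m_{22}^+}{s_{11}}=m_{22}^-+\ell e^{-2it\theta}m_{21}^-.
\end{equation}

\begin{lemma}[\cite{CJ}]\label{scat}
The scattering data have the following properties.
\begin{itemize}
\item[(i)] For real $z$, $s_{k1}(1/z)=-\overline{s_{k1}(z)}$ for $k=1,2$, and $s_{21}(z)=\OO(z^{-2})$ as $|z|\to\infty$.
\item[(ii)] The Wronskians $S_{11}=\det[\psi_1^-,\psi_2^+]$ and $S_{21}=\det[\psi_1^+,\psi_1^-]$ satisfy $S_{k1}=(1-z^{-2})s_{k1}$ and belong to $W^{2,\infty}(\R\setminus[-\frac12,\frac12])$.
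\item[(iii)] The function $s_{11}$ is analytic in $\CC^+$ and tends to $-1$ as $z\to0$. It has finitely many zeros $z_0,\dots,z_{N-1}\in\CC^+$, all simple and of modulus one. At these points $\psi_2^+(z_j)=\kappa_j\psi_1^-(z_j)$, with $\kappa_j$ independent of $(x,t)$.
\item[(iv)] For $z\in\CC^+$,
\[
s_{11}(z)=B(z)\exp\Big(-i\int_\R\frac{\nu(\zeta)}{\zeta-z}\dd\zeta\Big),\qquad
B(z):=\prod_{j=0}^{N-1}\frac{z-z_j}{z-\bar z_j}.
\]
\end{itemize}
\end{lemma}

The weight $x^4$ is needed for (ii). For real $|z|\ge\frac12$, the $n$-th $z$-derivative of the kernel in the Volterra equation for $\psi^\pm$ is $\OO((1+|x-y|)^{n+1})$. Since $(1+|x|)^3(q_0-\tanh x)\in L^1$, that equation can be differentiated twice.

\begin{lemma}\label{refl}
Each $\rho\in\{r,\ell\}$ is locally Lipschitz on $\R\setminus\{0\}$, and
\[
\rho(1/z)=\overline{\rho(z)},\quad |\rho|\le1,\quad
|\rho(z)|\lesssim\min(z^2,z^{-2}),\quad |z\rho'(z)|\lesssim1 .
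\]
Moreover $\nu(1/\zeta)=\nu(\zeta)\ge0$, $\nu\in L^1\cap L^2$ and $\nu/\zeta\in L^1$.
\end{lemma}

\begin{proof}
The first three displayed properties follow from \eqref{S} and Lemma~\ref{scat}(i). If $S_{11}(\pm1)\ne0$, then near $\pm1$ the function $\rho$ is a quotient of Lipschitz functions with nonzero denominator. If $S_{11}(\pm1)=0$, then $S_{21}(\pm1)=0$ too. In that case $s_{11},s_{21}$ are Lipschitz near $\pm1$ by (ii), and so is $\rho$, because $|s_{11}|\ge1$.

For $|z|\ge2$ the derivative $\rho''$ is bounded and $\rho=\OO(z^{-2})$. Taylor's formula with step $1/z$ therefore gives $\rho'=\OO(z^{-1})$. Thus $|z\rho'|\lesssim1$ for $|z|\ge1$, and by symmetry for all $z\ne0$. Finally, $\nu=\frac1\pi\log|s_{11}|$ has at most logarithmic singularities at $\pm1$, and it is $\OO(\zeta^4)$ at $0$ and $\OO(\zeta^{-4})$ at infinity.
\end{proof}

\section{Painlev\'e asymptotics in the transition region \texorpdfstring{$\mathcal P_{-1}$}{P(-1)}}\label{sec3}

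In this section $(x,t)\in\mathcal P_{-1}$, $t$ is large, and
\[
\eps=\tau^{-1/3},\qquad\gamma=r(-1).
\]
Thus $t=\frac43\eps^{-3}$ and $\xi+1=\frac38s\eps^2$, with $s$ bounded. Constants $c>0$ and the implied constants in asymptotic estimates depend only on $q_0$ and $C$.

We write $\|\cdot\|$ for $L^2$ norms, $H^2_\pm\subset L^2(\R)$ for the Hardy spaces of $\CC^\pm$, and $P_\pm$ for the orthogonal projections onto them. The bilinear pairing $\int_\R\phi\psi\dd z$ vanishes on $H_+^2\times H_+^2$, and
\begin{equation}\label{dual}
\|P_-\phi\|=\sup\Big\{\Big|\int_\R\phi\psi\dd z\Big|:\ \psi\in H_+^2,\ \|\psi\|\le1\Big\}.
\end{equation}
The map
\[
(J\phi)(z)=z^{-1}\phi(z^{-1})
\]
is a unitary involution of $L^2(\R)$ which exchanges $H_+^2$ and $H_-^2$. We apply the same formula to other functions; for example $J1=1/z$.

\subsection{Reduction to a scalar equation}\label{sec31}

Factor $s_{11}=TG$ in $\CC^+$, where
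\[
T(z)=B(z)\exp\Big(-i\int_0^\infty\frac{\nu(\zeta)}{\zeta-z}\dd\zeta\Big),\qquad
G(z)=\exp\Big(-i\int_{-\infty}^0\frac{\nu(\zeta)}{\zeta-z}\dd\zeta\Big).
\]
We have $B(z)B(1/z)=\prod z_j^2$. Together with the substitution $\zeta\mapsto1/\zeta$, this gives
\begin{equation}\label{Tsym}
T(z)T(1/z)=T_0,\qquad G(z)G(1/z)=G_0,\qquad T_0G_0=-1,
\end{equation}
where $T_0=e^{-i\alpha_-}$ and $G_0=\exp(-i\int_{-\infty}^0\nu(\zeta)\zeta^{-1}\dd\zeta)$. The last identity is $s_{11}(0)=-1$.

For $z<0$ we have $|T|=1$ and $|zT'|\lesssim1$, because $|z|/(\zeta-z)^2\le1/\zeta$ for $\zeta>0$. In the same way $|G|=1$ and $|zG'|\lesssim1$ for $z>0$.

Define on $\CC^+$, and by boundary values on $\R$,
\[
f=\frac{m_{22}^+}{T},\qquad g=\frac{m_{21}^-}{T_0G},\qquad g_0=g-\frac1z,
\]
and define on $\R$
\[
a=T_0^{-1}T^2\,r\,e^{2it\theta}\,\mathbf 1_{z<0},\qquad
b=T_0G^2\,\ell\,e^{-2it\theta}\,\mathbf 1_{z>0}.
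\]
By Lemma~\ref{refl}, the functions $a$, $b$, $b/z$ and $b/z^2$ are bounded in $L^1\cap L^\infty$, uniformly in $(x,t)$.

\begin{proposition}\label{red}
Almost everywhere on $\R$,
\begin{equation}\label{scalar}
g-af=J(f-bg).
\end{equation}
Moreover $g_0\in H_+^2$, $f-1\in L^2(\R)$, and
\begin{gather}
P_-(f-1)=\sum_j\frac{d_j}{z-z_j},\qquad |d_j|\lesssim e^{-ct}(1+\|g_0\|),\label{poles}\\
e^{i\alpha_-}q(x,t)=1+\frac i{2\pi}\int_\R\Big(af-\frac{bg}z\Big)\dd z-\sum_j\frac{d_j}{z_j}.\label{rec}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{msym} and \eqref{Tsym}, $Jf=Tm_{21}^+/T_0$ and $Jg=Gm_{22}^-$ in $\CC^-$. For $z<0$, the first relation in \eqref{rel} multiplied by $T/T_0$ reads $g=Jf+af$. For $z>0$, the second relation multiplied by $G$ reads $f=Jg+bg$. Since $z\mapsto1/z$ preserves each half-line, these two identities give \eqref{scalar}.

The classes $1+(H^2_\pm\cap H^\infty(\CC^\pm))$ are closed under products. They contain $m_{22}^\pm$, by Lemma~\ref{jost}; boundedness near $0$ follows from \eqref{msym} and \eqref{minf}. They also contain $e^\phi$ whenever $\phi\in H_\pm^2$ and $\re\phi\le0$, since then $|e^\phi-1|\le|\phi|$. As $0\le\nu\in L^2$, this applies to $B/T$ in $\CC^+$ and to $G$ in $\CC^-$. Hence $Jg-1\in H_-^2$, that is, $g_0\in H_+^2$. Also $Bf-1\in H_+^2$, which gives the formula in \eqref{poles} with $d_j=\operatorname{Res}_{z_j}f$. By Lemma~\ref{scat}(iii),
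\[
d_j=\frac{\kappa_jT_0G(z_j)}{T'(z_j)}\,e^{-2it\theta(z_j)}g(z_j).
\]
Here $-2it\theta(z_j)=4t\im z_j\,(\xi-\re z_j)\le-ct$ and $|g(z_j)|\lesssim1+\|g_0\|$. This proves \eqref{poles}.

Finally, write \eqref{scalar} as $g_0=af-J(bg)+J(f-1)$ and apply $P_+$:
\[
g_0(z)=\frac1{2\pi i}\int_\R\frac{(af-J(bg))(\zeta)}{\zeta-z}\dd\zeta+\sum_j\frac{d_j}{1-zz_j},\qquad z\in\CC^+.
\]
The numerator is integrable, and $\int J(bg)\dd z=\int z^{-1}bg\dd z$. Multiply by $z$ and let $z\to i\infty$. Since $zg(z)\to q/T_0$ by \eqref{minf}, we obtain \eqref{rec}.
\end{proof}

\subsection{Long-time analysis of two linear integrals}\label{sec32}

We parametrize $H_+^2$ on the scale $\eps$ around $z=-1$. For $\eta\in L^2(0,\infty)$ put
\[
\hat\eta(k)=\int_0^\infty\eta(y)e^{iky}\dd y,\qquad
(U\eta)(z)=\frac{2\,\hat\eta(k(z))}{1-z},\qquad
k(z)=\frac4\eps\,\frac{1+z}{1-z}.
\]
The map $k$ is an automorphism of $\CC^+$ with $k(1/z)=-k(z)$ and $\frac\eps2k'(z)=4/(1-z)^2$. By the theorems of Paley--Wiener and Plancherel, $U$ maps $L^2(0,\infty)$ onto $H_+^2$, and
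\begin{equation}\label{U}
\|U\eta\|^2=\pi\eps\|\eta\|^2,\qquad
\int_\R(JU\eta)(U\chi)\dd z=-\pi\eps\langle\eta,\chi\rangle .
\end{equation}
Here $\langle\eta,\chi\rangle=\int_0^\infty\eta\chi\dd y$ is bilinear, and we used $JU\eta=-2\hat\eta(-k)/(1-z)$. Let $\Ai_s(y)=\Ai(s+y)$, and let $K_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+y+y')$.

\begin{lemma}\label{osc}
Let $c_1,c_2\in\CC$.

\noindent{\rm(a)} If $\phi_j=c_j+U\eta_j$ and $|c_j|+\|\eta_j\|\le1$ for $j=1,2$, then
\[
\int_\R a\phi_1\phi_2\dd z=\pi\eps\gamma\Big(c_1c_2\Ai(s)+\langle\Ai_s,c_1\eta_2+c_2\eta_1\rangle+\langle K_s\eta_1,\eta_2\rangle\Big)+\OO(\eps^2).
\]
{\rm(b)} If $\phi_j=c_j/z+\psi_j$ with $\psi_j\in H_+^2$ and $|c_j|+\|\psi_j\|\le1$ for $j=1,2$, then
\[
\int_\R b\phi_1\phi_2\dd z=\OO(\eps^2).
\]
\end{lemma}

\begin{proof}
In (a) put $\psi_j=U\eta_j$. For fixed $(x,t)$ the integrals and the main term are continuous in $\psi_j\in H_+^2$. By density we may therefore assume that the $\psi_j$ are rational.

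We treat the two parts together, with the conventions
\[
\text{(a)}\ \ z=-e^{-w},\ \delta=\eps,\ \text{upper sign};\qquad
\text{(b)}\ \ z=e^{w},\ \delta=1,\ \text{lower sign}.
\]
In both cases $w=\mu+iv$ with $0<v<\pi$ corresponds to $z\in\CC^+$. The integral in question is $I(0)$, where
\begin{gather*}
I(v)=\int_\R A(\mu)\,E(\mu+iv)\,F(\mu+iv)\dd\mu,\qquad 0\le v\le\eps,\\
E(w)=\exp\big(2it(\sinh2w\pm2\xi\sinh w)\big),\qquad
F(w)=\phi_1(z)\phi_2(z)\frac{\mathrm dz}{\mathrm dw}.
\end{gather*}
The amplitude $A$ is $T_0^{-1}T^2r$ in (a) and $T_0G^2\ell$ in (b). It is evaluated only at real $w=\mu$. By Lemma~\ref{refl} and the bounds on $T$ and $G$,
\[
|A(\mu)|\lesssim e^{-2|\mu|},\qquad |A'(\mu)|\lesssim1.
\]
In (a) we have $A(0)=\gamma$, since $T(-1)^2=T_0$.

\emph{Step 1: a bound for $F$.} Every rational $\psi\in H_+^2$ satisfies
\[
\int_0^\infty|\psi(Re^{i\omega})|^2\dd R\le\|\psi\|^2,\qquad0\le\omega\le\pi.
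\]
This is the three lines theorem for the bounded analytic $L^2(\R)$-valued function $w\mapsto e^{(\cdot+w)/2}\psi(e^{\cdot+w})$. Next, the weight
\[
W(\mu)=(1+\delta^{-2}\sinh^2\mu)^{-3/4}\le1
\]
satisfies $\int W\cosh\mu\dd\mu=\delta\int(1+y^2)^{-3/4}\dd y\lesssim\delta$. In both cases $\|\psi_j\|^2\lesssim\delta$. Hence $\int W|\phi_j|^2|z|\dd\mu\lesssim\delta$ on each line $\im w=v$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Fb}
\int_\R W(\mu)|F(\mu+iv)|\dd\mu\lesssim\delta .
\end{equation}

\emph{Step 2: a bound for $E$.} We have
\[
|E(\mu+iv)|=\exp\big(-4t\sin v\,[\cosh2\mu\cos v\pm\xi\cosh\mu]\big).
\]
Let $0\le v\le\eps$. In (b) the bracket is at least $\frac12(1+\sinh^2\mu)$, because $\xi<0$. In (a) it equals
\[
\cosh2\mu-\cosh\mu+\OO(\eps^2\cosh2\mu)\ge\tfrac12\sinh^2\mu-\OO(\eps^2),
\]
and $tv\eps^2\le\frac43$. So in both cases
\begin{equation}\label{Eb}
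|E(\mu+iv)|\lesssim\exp\big(-ctv(\delta^2+\sinh^2\mu)\big)\lesssim(tv\delta^2)^{-3/4}\,W(\mu).
\end{equation}

\emph{Step 3: the shift.} For rational $\psi_j$, both $F$ and $F'$ grow at most like $e^{|\mu|}$. Thus $I$ is continuous on $[0,\eps]$, by dominated convergence. For $v>0$, the decay in \eqref{Eb} lets us differentiate under the integral and integrate by parts. Since $EF$ is analytic,
\[
I'(v)=-i\int_\R A'(\mu)\,(EF)(\mu+iv)\dd\mu .
\]
By \eqref{Fb} and \eqref{Eb},
\[
|I(0)-I(\eps)|\lesssim\delta^{-1/2}\int_0^\eps(tv)^{-3/4}\dd v\lesssim\delta^{-1/2}\eps^{5/2}\le\eps^2 .
\]

\emph{Step 4: the line $v=\eps$.} The first bound in \eqref{Eb} gives $|E(\mu+i\eps)|\lesssim e^{-c/\eps^2}W(\mu)$ for all $\mu$ in (b), and for $|\mu|\ge1$ in (a). By \eqref{Fb} these ranges contribute $\OO(e^{-c/\eps^2})$ to $I(\eps)$. This proves (b).

It remains to treat $|\mu|\le1$ in (a). Put $w=\eps p/2$, so that $\im p=2$ and $\eps|p|\lesssim1$. Taylor's formula and the Lipschitz bound on $A$ give
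\begin{gather*}
2t(\sinh2w+2\xi\sinh w)=\tfrac13p^3+sp+\OO(\eps^2|p|^5),\\
k(z)=\frac4\eps\tanh\frac w2=p+\OO(\eps^2|p|^3),\\
|A(\mu)-\gamma|+\Big|\frac2{1-z}-1\Big|+\Big|\frac{\mathrm dz}{\mathrm dw}-1\Big|\lesssim\eps|p|.
\end{gather*}
Moreover $\im k(z)=4\eps^{-1}\sin\eps/(\cosh\mu+\cos\eps)\ge1$, and $|\hat\eta_j|,|\hat\eta_j'|\le1$ in the half-plane $\im k\ge1$. Both $E(w)$ and $e^{i(p^3/3+sp)}$ are $\OO(e^{-c|p|^2})$, the former by \eqref{Eb}. Using $|e^X-e^Y|\le|X-Y|\max(|e^X|,|e^Y|)$, we get
\[
AEF=\gamma\,e^{i(p^3/3+sp)}\big(c_1+\hat\eta_1(p)\big)\big(c_2+\hat\eta_2(p)\big)+\OO\big(\eps|p|^5e^{-c|p|^2}\big).
\]
Integrate with $\mathrm d\mu=\frac\eps2\mathrm dp$, and add the exponentially small tails of the main term:
\[
I(\eps)=\frac{\eps\gamma}2\int_{\R+2i}e^{i(p^3/3+sp)}\big(c_1+\hat\eta_1(p)\big)\big(c_2+\hat\eta_2(p)\big)\dd p+\OO(\eps^2).
\]
Part (a) follows from Fubini's theorem and $\int_{\R+2i}e^{i(p^3/3+yp)}\dd p=2\pi\Ai(y)$.
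\end{proof}

\subsection{Proof of Theorem \ref{main}---Case I}\label{sec33}

By Proposition~\ref{red}, $f-bg-1\in L^2(\R)$. Decompose it as
\[
f-bg=1+U\eta+h,\qquad \eta\in L^2(0,\infty),\quad h\in H_-^2,
\]
and put $n=1+\|\eta\|$. Since $a$ and $b$ live on opposite half-lines, $af=a(f-bg)$. Thus \eqref{scalar} becomes
\begin{equation}\label{scalar2}
g_0=a(1+U\eta+h)+JU\eta+Jh .
\end{equation}

First we show that $h$ is small. Equation \eqref{scalar2} gives $\|g_0\|\lesssim n+\|h\|$. On the other hand $h=P_-(f-1)-P_-(bg)$, so \eqref{dual}, \eqref{poles} and Lemma~\ref{osc}(b) give $\|h\|\lesssim\eps^2(1+\|g_0\|)$. For small $\eps$ these two inequalities imply
\begin{equation}\label{apriori}
\|g_0\|\lesssim n,\qquad\|h\|\lesssim\eps^2n .
\end{equation}

Next multiply \eqref{scalar2} by $U\chi$, where $\|\chi\|=1$, and integrate over $\R$. The terms $g_0$ and $Jh$ lie in $H_+^2$ and drop out. By Lemma~\ref{osc}(a), \eqref{U} and \eqref{apriori}, what remains is
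\[
0=\pi\eps\,\langle\gamma\Ai_s+\gamma K_s\eta-\eta,\chi\rangle+\OO(\eps^2n).
\]
As $\chi$ is arbitrary,
\[
\|(1-\gamma K_s)\eta-\gamma\Ai_s\|\lesssim\eps n .
\]
By Lemma~\ref{airy}(i), $(1-\gamma K_s)^{-1}$ is uniformly bounded. Hence $\|\eta-\eta_*\|\lesssim\eps n$, where $\eta_*=(1-\gamma K_s)^{-1}\gamma\Ai_s$. In particular $n\lesssim1+\eps n$, and so
\[
n\lesssim1,\qquad\|\eta-\eta_*\|\lesssim\eps .
\]

Finally we evaluate \eqref{rec}. The sum is exponentially small, and $\int z^{-1}bg\dd z=\OO(\eps^2)$ by Lemma~\ref{osc}(b). By \eqref{apriori} and Lemma~\ref{osc}(a) with $\phi_2=1$,
\[
\int_\R af\dd z=\int_\R a(1+U\eta)\dd z+\OO(\eps^2)
=\pi\eps\gamma\big(\Ai(s)+\langle\Ai_s,\eta_*\rangle\big)+\OO(\eps^2).
\]
Lemma~\ref{airy}(ii) now gives $e^{i\alpha_-}q=1+\eps\beta(s;\gamma)+\OO(\eps^2)$, which is \eqref{q1}. \qed

\section{Painlev\'e asymptotics in the transition region \texorpdfstring{$\mathcal P_{+1}$}{P(+1)}}\label{sec4}

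\subsection{Reflection of the scattering data}

The function $\tilde q(x,t)=-q(-x,t)$ solves \eqref{nls}, and its initial datum lies in $\tanh x+H^{4,4}(\R)$. Its Jost solutions are
\[
\tilde\psi^\pm(z;x,t)=\psi^\mp(-z;-x,t),
\]
because the right side has the required differential equation and normalization. Hence $\tilde S(z)=S(-z)^{-1}$ and $\tilde s_{11}(z)=\overline{s_{11}(-\bar z)}$. It follows that
\[
\tilde r(z)=\overline{\ell(-z)},\qquad\tilde\nu(\zeta)=\nu(-\zeta),\qquad\tilde z_j=-\bar z_j .
\]
Since $\ell(1)$ is real and $T_0G_0=-1$, we obtain
\begin{equation}\label{tilde}
\tilde r(-1)=\ell(1),\qquad
e^{-i\tilde\alpha_-}=G_0^{-1}\prod_j\bar z_j^{\,2}=-T_0\prod_j\bar z_j^{\,2}=-e^{-i\alpha_+}.
\end{equation}

\subsection{Proof of Theorem \ref{main}---Case II}

If $(x,t)\in\mathcal P_{+1}$, then $(-x,t)\in\mathcal P_{-1}$, with scaled variable $s=\frac83(1-\xi)\tau^{2/3}$. Apply Case~I to $\tilde q$ at $(-x,t)$. Since $q(x,t)=-\tilde q(-x,t)$, the identities \eqref{tilde} give \eqref{q2}. \qed

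\begin{remark}\label{R1}
In our notation, the function $R$ of \cite{WF} equals $-\ell B^2G^2e^{-i\alpha_+}$ near $z=1$. We have $B(1)^2e^{-i\alpha_+}=T_0$ and $G(1)^2=G_0$. Therefore $R(1)=-\ell(1)T_0G_0=\ell(1)$.
\end{remark}

\appendix

\section{The Airy model for \texorpdfstring{$\mathcal P_{-1}$ and $\mathcal P_{+1}$}{P(-1) and P(+1)}}\label{app}

The following lemma is classical \cite{AS,HM,TW}. For completeness we include a proof, which is a version of the commutator computation in \cite{TW}.

\begin{lemma}\label{airy}
Let $\gamma\in[-1,1]$.
\begin{itemize}
\item[(i)] $\|K_s\|<1$ for every real $s$, and $(1-\gamma K_s)^{-1}$ is uniformly bounded for $s$ in a bounded set.
\item[(ii)] The function $\eta_*=(1-\gamma K_s)^{-1}\gamma\Ai_s$ satisfies
\[
\gamma\big(\Ai(s)+\langle\Ai_s,\eta_*\rangle\big)=\eta_*(0)=u_\gamma(s)+\int_s^\infty u_\gamma^2(\zeta)\dd\zeta .
\]
\end{itemize}
\end{lemma}

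\begin{proof}
(i) The kernel $\Ai(s+y+y')$ defines a unitary operator on $L^2(\R)$, because the Fourier transform of $\Ai$ has modulus one. Its compression $K_s$ is Hilbert--Schmidt and norm continuous in $s$. If $\|K_s\|=1$, then $\|K_s\eta\|=\|\eta\|$ for some $\eta\ne0$. By unitarity the entire function $y\mapsto\int_0^\infty\Ai(s+y+y')\eta(y')\dd y'$ vanishes for $y<0$. It then vanishes identically, so $\eta=0$, a contradiction. Uniformity follows from continuity in $s$.

(ii) The first equality is $\eta_*=\gamma\Ai_s+\gamma K_s\eta_*$ at $y=0$. Write $K=\gamma K_s$ and $A=\gamma\Ai_s$, and put
\[
X=(1-K^2)^{-1}A,\qquad Y=KX,\qquad u=X(0),\qquad V=Y(0).
\]
Then $X=A+KY$ and $\eta_*=X+Y$. The functions $X,Y$ are smooth in $(s,y)$ and decrease rapidly in $y$, as do their derivatives. As $s\to+\infty$, both $u-\gamma\Ai(s)=\langle A,Y\rangle$ and $V=\langle A,X\rangle$ are $\OO(\|A\|^2)=o(\Ai(s))$. It therefore suffices to show that $V'=-u^2$ and $u''=su+2u^3$.

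Let $D=\partial_s-\partial_y$. We have $DA=0$ and $D(K\phi)=K\phi_s$, and integration by parts gives $(K\phi)_s=KD\phi-\phi(0)A$. Hence
\begin{gather*}
DX=KY_s,\qquad DY=KX_s,\\
Y_s=K^2Y_s-uA,\qquad X_s=K^2X_s+A'-VA .
\end{gather*}
Inverting $1-K^2$, we find
\begin{equation}\label{XY}
Y_s=-uX,\qquad X_y=X_s+uY,\qquad(1-K^2)^{-1}A'=X_s+VX .
\end{equation}
At $y=0$ this gives $V'=-u^2$ and $X_y(0)=u'+uV$.

Now let $L=\partial_y^2-s-y$. The Airy equation gives
\[
LA=0,\qquad LK\phi=K(y\phi),\qquad KL\phi=yK\phi+\phi(0)A'-\phi_y(0)A .
\]
Thus $LX=K(yY)$. Applying $K$, we get $(1-K^2)(yY)=(u'+uV)A-uA'$, so $yY=u'X-uX_s$ by \eqref{XY}. Consequently
\[
LX=u'Y-uDY=u'Y+u^2X+uY_y .
\]
On the other hand, \eqref{XY} gives $X_{yy}=X_{ss}+u'Y-u^2X+uY_y$. Comparing the two formulas, we obtain $X_{ss}=(s+y+2u^2)X$. At $y=0$ this is the equation in \eqref{PII}.
\end{proof}

\end{document}
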